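\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\DC}{\mathcal D}
\newcommand{\PC}{\mathcal P}
\newcommand{\SC}{\mathcal S}
\newcommand{\VC}{\mathcal V}
\newcommand{\Gb}{\mathbf G}
\newcommand{\wb}{\mathbf w}
\newcommand{\xb}{\mathbf x}
\newcommand{\yb}{\mathbf y}
\newcommand{\zb}{\mathbf z}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\crm}{\mathrm c}
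\newcommand{\prm}{\mathrm p}
\newcommand{\ch}{\mathrm{conv}\,}
\newcommand{\ex}{\mathrm{ex}\,}

\begin{document}

\title[Birkhoff's theorem and numerical range]
{Birkhoff's theorem and multidimensional numerical range: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Safarov extended Birkhoff's theorem to countable families of
overlapping probability spaces. He then proved that the
multidimensional numerical range of any self-adjoint operator is
convex, and determined its extreme points and its closure. We give
short proofs of these results in full generality. The main step is a
single induction on plane rotations, controlled by a potential
function, which does not require splitting the spectrum. The extreme
points are found with the same rotations, without any graph theory.
\end{abstract}

\maketitle

Birkhoff's theorem \cite{B} concerns non-negative square matrices all
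of whose row and column sums equal one. It asserts that the
permutation matrices
\begin{enumerate}
\item[{\bf(i)}] are the only extreme points of this set, and
\item[{\bf(ii)}] generate it as a closed convex set.
\end{enumerate}
In \cite{S1} Safarov proved {\bf(i)} and {\bf(ii)} with the rows and
columns replaced by a countable family of overlapping sets. He applied
this to the $m$-numerical range $\Si(m,A)$ of a possibly unbounded
self-adjoint operator $A$, that is, to the set of diagonals of its
quadratic form along orthonormal systems of $m\le\infty$ vectors. His
main theorem on this set consists of the following statements:
\begin{enumerate}
\item[{\bf(1)}] $\Si(m,A)$ is convex;
\item[{\bf(2)}] its extreme points are sequences of eigenvalues,
singled out by an explicit criterion;
\item[{\bf(3)}] the eigenvalue sequences given by the Rayleigh--Ritz
formula satisfy this criterion;
\item[{\bf(4)}] the extreme points of its closure lie in the
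$m$-spectrum $\si(m,A)$ and are described by a similar criterion;
\item[{\bf(5)}] $\Si(m,A)$ and $\ch\si(m,A)$ have the same closure.
\end{enumerate}
Our aim is to give simpler proofs of {\bf(i)}, {\bf(ii)} and
{\bf(1)}--{\bf(5)}, including both criteria and the assertions about
Mackey topologies. No result of \cite{S1} is used. We rely only on the
finite Birkhoff theorem and on textbook analysis.

Section 1 contains notation and two elementary tools.

In Section 2 we write a stochastic weight as the mean of a random
weight with values $0$ and $1$. Conditioning then gives {\bf(i)}, and
Fubini's theorem gives {\bf(ii)}. This replaces the analysis of cycles
and trees, the tail estimates and the double truncation in
\cite[Section 2]{S1}. The idea is not new: for infinite matrices,
{\bf(i)} is in Kendall's paper \cite{Ke}, and the probabilistic
representation goes back to R\'ev\'esz \cite{Re}. Families with odd
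cycles, which we do not consider, are treated in \cite{S2}.

Section 3 is the heart of the paper. The results {\bf(1)}--{\bf(4)} are
derived in \cite{S1} from Theorems 3.10 and 3.15 of that paper, whose
introduction leaves open whether their proofs can be substantially
simplified. The first proof separates six cases at each end of the
essential spectrum and removes subsequences, possibly infinitely many
times. The second rearranges a matrix into ladders and shifts weights
along the resulting graph. We use Theorems \ref{T:rot} and \ref{T:ex}
below in their place.

Producing one diagonal entry at a time by a plane rotation is a known
way to prove Horn's theorem \cite{H}; see \cite{CL}, and
\cite[Lemma 3.7]{S1}, \cite{BJS} for infinite sequences. The usual
choice is to rotate the two nearest neighbours of the required entry.
In general there are no nearest neighbours. The new ingredient is an
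induction hypothesis, condition $(*)$ below, which tells us how near is
near enough. It is phrased in terms of potentials, a classical tool in
majorization \cite{HLP}, and was suggested by the shadow measures of
\cite{BeJ}.

In Section 4 we deduce {\bf(1)}--{\bf(3)} (Corollary \ref{C:main}),
{\bf(4)} (Corollary \ref{C:exQ}) and {\bf(5)} (Theorem \ref{T:cl}). The
proofs of {\bf(1)}--{\bf(3)} do not use Section 2. We know of no
previous proof for arbitrary $A$ other than that in \cite{S1}. Compact
operators were studied earlier in \cite{GM}, and closures of sets of
diagonals in \cite{N}. The later papers \cite{KW,BJS,MT,BJ1,BJ3} address,
for various classes of operators, the finer problem of diagonals along
orthonormal \emph{bases}. We do not revisit the supplementary results
of \cite{S1}, such as those on exposed points or the variants of its
Theorem 3.15 which are not needed for {\bf(1)}--{\bf(5)}.

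\section{Sequence spaces and potentials}

\subsection{Notation and definitions}
We write $\hat\R=[-\infty,+\infty]$ and $t_+=\max\{t,0\}$, and use $\ex$
and $\ch$ for the set of extreme points and the convex hull. The space
of all real sequences is $\R^\infty$.

A set $X$ of real functions on a countable set is \emph{normal} if
$|\yb|\le|\xb|$ and $\xb\in X$ imply $\yb\in X$. Suppose that $X$ is a
linear space containing all finitely supported functions. Then $X'$
denotes the space of those $\xb'$ for which
$\langle\xb,\xb'\rangle=\sum_ix_ix'_i$ converges absolutely for every
$\xb\in X$. The \emph{Mackey topology} on $X$ is the topology of uniform
convergence on the absolutely convex $\si(X',X)$-compact subsets of
$X'$. By the Mackey--Arens theorem, its continuous linear functionals
are exactly the elements of $X'$ (see \cite{K}).

\subsection{Dominated convergence}
The following standard fact is needed only for {\bf(5)}.

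\begin{lemma}\label{L:dom}
Let the space $X$ be normal. If $\yb^n\to0$ element-wise and
$|\yb^n|\le\zb\in X$, then $\yb^n\to0$ in the Mackey topology.
\end{lemma}

\begin{proof}
Since $X$ is normal, the map $\xb'\mapsto(z_ix'_i)$ is continuous from
$\si(X',X)$ to the weak topology of $l^1$. By Schur's theorem, weakly
compact subsets of $l^1$ are norm compact. Hence
$\sum_{i>k}|z_ix'_i|\to0$ as $k\to\infty$, uniformly on each
$\si(X',X)$-compact set. The first $k$ coordinates are bounded on such
a set, and the lemma follows.
\end{proof}

\subsection{Potentials}
Call a finite signed Borel measure $\nu$ on $\R$ \emph{balanced} if
$\int|s|\,d|\nu|<\infty$ and $\int d\nu=\int s\,d\nu=0$. Its
\emph{potential} is
\begin{equation}\label{pot}
U_\nu(t)\ :=\ \int(t-s)_+\,d\nu(s)\ =\ \int(s-t)_+\,d\nu(s)\,.
\end{equation}
This function is continuous, and the two formulae show that it tends
to zero at $-\infty$ and at $+\infty$. They also show that reflecting
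$\nu$ in the origin reflects $U_\nu$. By Fubini's theorem,
\begin{equation}\label{slope}
U_\nu(t)\ =\ \int_{-\infty}^t\nu(-\infty,s]\,ds\,,
\end{equation}
so the left and right derivatives of $U_\nu$ at $t$ are $\nu(-\infty,t)$
and $\nu(-\infty,t]$.

\section{Birkhoff's theorem}

\subsection{Notation and definitions}
Let $\Gb=\{G_1,G_2,\ldots\}$ be a family of countable sets with union
$G$. Two points of $G$ are adjacent if some $G_k$ contains both. A cycle
in this graph is \emph{admissible} if no $G_k$ contains three
consecutive vertices of it. As in \cite{S1}, we assume throughout this
section that
\begin{enumerate}
\item[({\bf g}$_1$)] no point lies in more than two of the sets $G_k$;
\item[({\bf g}$_2$)] there are no admissible cycles of odd length.
\end{enumerate}

Fix $\Gb_1\subseteq\Gb$. Let $\SC^{\Gb_1}$ be the set of functions
$\wb:G\to[0,1]$ such that $\sum_{g\in G_k}\wb(g)\le1$ for all $k$, with
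equality when $G_k\in\Gb_1$. Let $\PC^{\Gb_1}$ be its subset of
$\{0,1\}$-valued functions.

The family $\Gb$ splits into two classes, \emph{rows} and
\emph{columns}, each consisting of pairwise disjoint sets. Otherwise
there would be an odd cycle of distinct sets, each meeting the next.
Choose a point in each of these intersections. By ({\bf g}$_1$), the
points are distinct and no $G_k$ contains three of them, which
contradicts ({\bf g}$_2$). Adding one-point rows and columns does not
change $\SC^{\Gb_1}$, so we may assume that every point lies in exactly
one row and one column.

\subsection{Extreme points and the closed convex hull}

\begin{theorem}\label{T:mean}
For each $\wb\in\SC^{\Gb_1}$ there is a random element $\xi$ of
$\PC^{\Gb_1}$ such that $\E\,\xi(g)=\wb(g)$ for all $g\in G$.
\end{theorem}

\begin{proof}
First let $\Gb_1=\emptyset$ and let $\wb$ have finite support. Denote by
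$M_{kl}$ the total weight of the intersection of the $k$th row and the
$l$th column, omitting rows and columns of weight zero. For suitable
diagonal matrices $D_1,D_2$, the finite matrix
$\left(\begin{smallmatrix}M&D_1\\D_2&M^T\end{smallmatrix}\right)$ is
doubly stochastic. By \cite{B}, it is a convex combination of
permutation matrices. Thus $M$ is the mean of a random $\{0,1\}$-matrix
$\eta$ with at most one $1$ in each row and each column. Whenever
$\eta_{kl}=1$, select one point of the corresponding intersection,
taking $g$ with probability $\wb(g)/M_{kl}$. The indicator $\xi$ of the
selected set has mean $\wb$.

The set $\PC^\emptyset$ is closed in the compact metrizable space
$\{0,1\}^G$. The probability measures on it therefore form a weakly
compact set, and the set of their means is closed under element-wise
limits. Every $\wb\in\SC^\emptyset$ is the limit of its finite
truncations, so it is such a mean.

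Finally, let $\wb=\E\,\xi\in\SC^{\Gb_1}$ and $G_k\in\Gb_1$. The sum of
$\xi$ over $G_k$ is at most $1$ and has mean $1$, so it equals $1$
almost surely. As $\Gb_1$ is countable, $\xi\in\PC^{\Gb_1}$ almost
surely.
\end{proof}

\begin{corollary}[{\cite[Theorem 2.4]{S1}}]
If $\VC$ is a normal set of functions on $G$ which is invariant under
multiplication by positive numbers, then
$\ex(\SC^{\Gb_1}\cap\VC)=\PC^{\Gb_1}\cap\VC$.
\end{corollary}

\begin{proof}
A $\{0,1\}$-valued function is extreme even in $[0,1]^G$. Conversely,
let $\wb=\E\,\xi\in\SC^{\Gb_1}\cap\VC$ and $p:=\wb(g)\in(0,1)$ for some
$g$. The conditional means $\wb_r:=\E(\xi\mid\xi(g)=r)$, $r=0,1$, are
distinct elements of $\SC^{\Gb_1}$, and $\wb=(1-p)\wb_0+p\,\wb_1$. They
are dominated by multiples of $\wb$, and so belong to $\VC$.
\end{proof}

\begin{corollary}\label{C:hull}
Let $\VC\supseteq\PC^\emptyset$ be a linear space of functions on $G$
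which are absolutely summable over each $G_k$. Then
$\SC^{\Gb_1}\cap\VC$ is the closure of $\ch\PC^{\Gb_1}$ in the Mackey
topology of $\VC$.
\end{corollary}

\begin{proof}
Point evaluations and sums over the sets $G_k$ are continuous, so the
convex set $\SC^{\Gb_1}\cap\VC$ is closed. Let $\wb=\E\,\xi$ belong to
it and let $\wb'\in\VC'$. Since
$\E\langle\xi,|\wb'|\rangle=\langle\wb,|\wb'|\rangle<\infty$, Fubini's
theorem gives $\langle\wb,\wb'\rangle=\E\langle\xi,\wb'\rangle$. Hence
no continuous functional strictly separates $\wb$ from $\PC^{\Gb_1}$,
and the Hahn--Banach theorem completes the proof.
\end{proof}

\begin{remark}
In \cite[Theorem 2.15]{S1} the space $\VC$ lies between the normal
spaces generated by $\PC^\emptyset$ and $\SC^\emptyset$. That theorem is
therefore contained in Corollary \ref{C:hull}, and its additional
hypothesis ({\bf g}$_3$) is not needed.
\end{remark}

\section{Diagonals generated by stochastic matrices}

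\subsection{Notation and definitions}
Let $\xb=(x_j)_{j\in J}$ be a family of real numbers, with $J$ an
arbitrary set, and let $1\le m\le\infty$. The \emph{counting measure} of
$\xb$ is $\sum_j\de_{x_j}$; it may be infinite on bounded sets.

\begin{definition}
$S_\xb(m)$ is the set of vectors $\yb=\wb\xb\in\R^m$, where
$\wb=(w_{ij})$ is a non-negative matrix with $m$ rows such that
$$
\sum_jw_{ij}=1\,,\qquad\sum_iw_{ij}\le1\,,\qquad
\sum_jw_{ij}|x_j|<\infty\,.
$$
$P_\xb(m)$ is its subset formed by the vectors $(x_{\pi(i)})$ with $\pi$
injective.
\end{definition}

Clearly, $S_\xb(m)$ is convex.

Let $q$ be the quadratic form of a Hermitian form on a real or complex
inner product space. We call $q[u]$ the \emph{value} of a unit vector
$u$. Suppose that $e,f$ are orthonormal, with values $a\le b$. The sum
of the values of $e\cos\theta+f\sin\theta$ and
$f\cos\theta-e\sin\theta$ does not depend on $\theta$. By continuity,
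\begin{enumerate}
\item[(R)] for every $y\in[a,b]$, the pair $e,f$ can be rotated into an
orthonormal pair with values $y$ and $a+b-y$.
\end{enumerate}

\subsection{The set $S_\xb(m)$}
Our induction hypothesis will be the following relation between a
potential $U$ and a counting measure $N$:
\begin{equation}\tag{$*$}
N(I)\le1\quad\text{for every interval $I$ on which $U<0$.}
\end{equation}
The next lemma selects the two vectors to be rotated.

\begin{lemma}\label{L:key}
Let $N$ be the counting measure of a family of real numbers, and let
$y\in\R$ not be an entry of this family. Suppose that $\nu$ is
balanced, $\nu+\de_y\le N$, and $U:=U_\nu$ satisfies $(*)$. Then there
are entries $a<y<b$ such that
\begin{equation}\label{near}
U(t)\ \ge\ \min\{t-a,\,b-t\}\quad\text{for every entry }t\in(a,b)\,.
\end{equation}
\end{lemma}

\begin{proof}
By reflection, it suffices to find an entry $a<y$ such that
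$U(t)\ge t-a$ for all entries $t\in(a,y)$. Let $\al$ be the supremum of
the entries below $y$, with $\al=-\infty$ if there are none. If $\al$ is
an entry, take $a=\al$. If $\al$ is finite and $U(\al)>0$ then, by
continuity, any entry $a\le\al$ close enough to $\al$ will do.

Suppose that neither holds. Then $[\al,y]$ contains no entries, and
$$
U(\al)\le0\,,\qquad\nu(-\infty,\al)\le0\,.
$$
Indeed, for $\al=-\infty$ both quantities are zero. For finite $\al$, a
positive left derivative would make $U$ negative on some interval
$(\al-\ve,\al)$. This interval contains infinitely many entries,
contrary to $(*)$.

On $[\al,y]$ we have $\nu\le-\de_y$. Hence \eqref{slope} gives
$U(y)\le0$, and $\nu(-\infty,y]\le-1$. Thus $U<0$ just to the right of
$y$. Let $(y,r)$, $r\le+\infty$, be the maximal such interval, so that
$U(r)=0$. By $(*)$,
$$
\nu(-\infty,t]\ \le\ -1+N(y,r)\ \le\ 0\,,\qquad y<t<r\,.
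$$
So $U$ is negative and non-increasing on $(y,r)$, which contradicts
$U(r)=0$.
\end{proof}

\begin{theorem}\label{T:rot}
Let $(e_j)_{j\in J}$ be an orthonormal family with values $x_j$, and let
$\yb\in S_\xb(m)$. Then there are orthonormal vectors $u_i$ with values
$y_i$, each of which is a finite linear combination of the $e_j$.
\end{theorem}

\begin{proof}
Let $\yb=\wb\xb$ and $\rho_i:=\sum_jw_{ij}\de_{x_j}$. This is a
probability measure with mean $y_i$. After $n$ steps we shall have an
orthonormal family in the span of the $e_j$, made up of
$u_1,\ldots,u_n$ and some \emph{spare} vectors. Let $N_n$ be the
counting measure of the spare values. We shall also have a balanced
measure $\nu_n$ such that
\begin{equation}\label{ind}
\nu_n+\sum_{i>n}\rho_i\ \le\ N_n
\end{equation}
and $U_{\nu_n}$, $N_n$ satisfy $(*)$. At the start all the $e_j$ are
spare and $\nu_0=0$; then \eqref{ind} holds because the column sums of
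$\wb$ are at most one.

For the next step put $y:=y_{n+1}$, $\nu:=\nu_n+\rho_{n+1}-\de_y$ and
$U:=U_\nu$. By Jensen's inequality $U\ge U_{\nu_n}$, so $U$ and $N_n$
satisfy $(*)$. If some spare vector has value $y$, take it as $u_{n+1}$
and put $\nu_{n+1}:=\nu$. Both conditions are preserved.

Otherwise Lemma \ref{L:key} applies, because $\nu+\de_y\le N_n$. Take
any spare vectors whose values $a<y<b$ satisfy \eqref{near}. Rotate
them into a vector $u_{n+1}$ of value $y$ and a new spare vector of
value $c:=a+b-y\in(a,b)$. Put
$$
\tau:=\de_a+\de_b-\de_y-\de_c\,,\qquad\nu_{n+1}:=\nu-\tau\,.
$$
Both sides of \eqref{ind} change by $\de_c-\de_a-\de_b$, so this
inequality is preserved. By \eqref{pot}, $U_\tau$ vanishes outside
$(a,b)$ and $U_\tau(t)\le\min\{t-a,b-t\}$ inside. Therefore
$U_{\nu_{n+1}}$ equals $U$ outside $(a,b)$ and, by \eqref{near}, is
non-negative at all the old spare values in $(a,b)$.

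It remains to check $(*)$. Suppose that $U_{\nu_{n+1}}<0$ on an interval
$I$ with $N_{n+1}(I)\ge2$. Then $I$ contains the value $z$ of a spare
vector not involved in the rotation. As we have just seen,
$z\notin(a,b)$; by symmetry, let $z\le a$. If $a\in I$, then $U<0$ on
$[z,a]$ and $N_n[z,a]\ge2$. If $a\notin I$, then $I$ lies below $a$, so
$U<0$ on $I$ and $N_n(I)=N_{n+1}(I)\ge2$. Both contradict $(*)$ for $U$
and $N_n$.

This completes the induction. A vector $u_i$ is never changed once it
has been chosen, so no limit has to be taken when $m=\infty$.
\end{proof}

In the rest of this section $(e_j)$ is the standard orthonormal basis
of the space $D$ of finitely supported real functions on $J$, and
$q[u]=(Bu,u)$, where $Be_j=x_je_j$. Then
\begin{equation}\label{model}
S_\xb(m)\ =\ \{\,(q[u_i])\in\R^m:\ (u_i)\text{ is orthonormal in }D\,\}\,.
\end{equation}
One inclusion is Theorem \ref{T:rot}. For the other, take
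$w_{ij}=(u_i,e_j)^2$ and use Bessel's inequality.

\begin{corollary}\label{C:sections}
Suppose that every finite accumulation point of $\xb$ occurs in $\xb$
infinitely often. If $(y_1,\ldots,y_n)\in S_\xb(n)$ for all $n$, then
$\yb\in S_\xb(\infty)$.
\end{corollary}

\begin{proof}
In the above construction the set of spare values is now closed at
every step. So we can always let $a$ and $b$ be the nearest spare
values on either side of $y$, for which \eqref{near} is vacuous. This
rule does not involve $\wb$. Thus $n$ steps made according to it are
valid for any matrix representing $(y_1,\ldots,y_{n+1})$, and can be
followed by one more. The result follows from \eqref{model}.
\end{proof}

\begin{example}
Let $\xb=(-1,1,\frac12,\frac13,\ldots)$ and
$\yb=(0,1,\frac12,\frac13,\ldots)$. Then
$(y_1,\ldots,y_n)\in S_\xb(n)$ for all $n$. However,
$\yb\notin S_\xb(\infty)$, because its positive entries use up all the
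positive entries of $\xb$. This is why the general induction has to
keep track of the rows $\rho_i$.
\end{example}

\subsection{Extreme points}
A \emph{falling chain} is an infinite non-increasing sequence of entries
of $\xb$ with distinct indices. A \emph{rising chain} is a
non-decreasing one.

\begin{theorem}\label{T:ex}
A vector $\yb$ is an extreme point of $S_\xb(m)$ if and only if
$\yb\in P_\xb(m)$ and there are $\mu^-\le\mu^+$ in $\hat\R$ such that
\begin{enumerate}
\item[(a)] $\xb$ has no falling chain in $(-\infty,\mu^-)$ and no rising
chain in $(\mu^+,+\infty)$;
\item[(b)] $\yb$ has no entries in $(\mu^-,\mu^+)$, and each number
outside $[\mu^-,\mu^+]$ occurs equally often in $\yb$ and in $\xb$.
\end{enumerate}
\end{theorem}

\begin{proof}
({\bf1}) Let $\yb$ be extreme, and write $y_i=q[u_i]$ as in
\eqref{model}. We use the standard first variation: when $u_i$ is
rotated towards a unit vector $v\perp u_i$, its value changes at the
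rate $2(Bu_i,v)$. If $(Bu_i,u_k)\ne0$ for some $k\ne i$, we could
replace $(y_i,y_k)$ by $(y_i+\ve,y_k-\ve)$ for all small $\ve$ of either
sign, which is impossible. So the vector $Bu_i-y_iu_i\in D$ is
orthogonal to all the $u_k$. If it were non-zero, rotating $u_i$ towards
it would move $y_i$ alone in both directions. Hence the $u_i$ are
orthonormal eigenvectors of $B$, and $\yb\in P_\xb(m)$.

\smallskip
({\bf2}) We may now take $u_i=e_{\pi(i)}$. Call $x_j$ \emph{unused} if
$j$ is not in the range of $\pi$. Let $\al\in\hat\R$ be the infimum of
all unused entries and all terms of falling chains. Let
$\beta\in\hat\R$ be the supremum of all unused entries and all terms of
rising chains.

If $y_i>\al$, then $y_i$ alone can be decreased without leaving
$S_\xb(m)$. This is clear if there is an unused entry below $y_i$.
Otherwise there is a falling chain $a_1\ge a_2\ge\dots$ with
$d:=y_i-a_1>0$. Let $f_1,f_2,\ldots$ be the corresponding basis vectors;
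they are all among the $u_l$ with $l\ne i$. Put $v_1:=u_i$. Given $v_k$
of value $a_k+d$, use (R) to rotate $v_k,f_{k+1}$ into vectors
$f'_k,v_{k+1}$ of values $a_k$ and $a_{k+1}+d$. The $f'_k$ are
orthonormal and lie in the span of $u_i,f_2,f_3,\ldots$ So we may
replace each $f_k$ by $f'_k$, and $u_i$ by $f_1$. The only effect on
$\yb$ is that $y_i$ becomes $a_1$.

Similarly, $y_i$ alone can be increased if $y_i<\beta$. Since $\yb$ is
extreme, no $y_i$ satisfies $\al<y_i<\beta$. Every unused entry $t$
satisfies $\al\le t\le\beta$. Thus (a) and (b) hold with
$\mu^-=\min\{\al,\beta\}$ and $\mu^+=\beta$.

\smallskip
({\bf3}) Conversely, let $\yb\in P_\xb(m)$ satisfy (a) and (b). We claim
that in every representation $\yb=\wb\xb$ we have $w_{ij}=0$ unless
$x_j=y_i$. Applied to a convex combination of two matrices, this shows
that $\yb$ is extreme.

By (a), the numbers $\la<\mu^-$ occurring in $\xb$ form a well-ordered
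set, and each occurs finitely often. We show by induction over this set
that the rows with $y_i=\la$ are supported in the columns with
$x_j=\la$ and fill them, that is, contribute $1$ to each of their sums.
The columns with $x_j<\la$ have already been filled by other rows. So a
row with mean $\la$ is supported where $x_j\ge\la$, and hence where
$x_j=\la$. By (b), there are as many such rows as columns, so the
columns are filled.

The same argument works above $\mu^+$. Each remaining row is then
supported where $x_j\in[\mu^-,\mu^+]$ and has mean $\mu^-$ or $\mu^+$.
The claim follows.
\end{proof}

\section{Applications to spectral theory}

\subsection{Notation and definitions}
Let $A$ be a self-adjoint operator in a separable infinite-dimensional
complex Hilbert space $H$. Its quadratic form $Q_A$ is defined on
$\DC(Q_A)=\DC(|A|^{1/2})$, and its spectral projections are denoted by
$\Pi_I$. Let $H_\crm$ be the orthogonal complement of all eigenvectors,
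and let $\si_\crm(A)$ be the spectrum of $A$ on $H_\crm$. Put
\begin{align*}
\hat\si^+_\ess(A)&:=\{\la\in[-\infty,+\infty):\
\dim\Pi_{[\la,\mu)}H=\infty\text{ for all }\mu>\la\}\,,\\
\hat\si^-_\ess(A)&:=\{\la\in(-\infty,+\infty]:\
\dim\Pi_{(\mu,\la]}H=\infty\text{ for all }\mu<\la\}\,.
\end{align*}
Their union is denoted by $\hat\si_\ess(A)$. Its finite points form the
essential spectrum $\si_\ess(A)$.

\begin{definition}
For $1\le m\le\infty$ we consider three subsets of $\R^m$.
\begin{enumerate}
\item $\Si(m,A)$ consists of the vectors $(Q_A[u_i])$ with $(u_i)$
orthonormal in $\DC(Q_A)$.
\item $\si_\prm(m,A)$ consists of the vectors of eigenvalues in which no
eigenvalue occurs more often than its multiplicity.
\item $\si(m,A):=P_{\hat\xb}(m)$. Here the possibly uncountable family
$\hat\xb$ lists each point of $\si_\ess(A)$ countably infinitely often,
and each other point of the spectrum according to its multiplicity.
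\end{enumerate}
\end{definition}

\begin{definition}
A \emph{generating sequence} of $A$ lists all its eigenvalues with
multiplicity. If $H_\crm\ne\{0\}$, it also contains two sequences of
\emph{extra} entries, which lie in the non-empty interval
$\La:=(\inf\si_\crm(A),\sup\si_\crm(A))$ and tend to its two ends.
\end{definition}

These notions are taken from \cite{S1}. Since $\si_\crm(A)$ has no
isolated points, the extra entries can be chosen in $\si_\crm(A)$. The
generating sequence is then a subfamily of $\hat\xb$.

\subsection{Extreme points of the multidimensional numerical range}
The reduction to a generating sequence follows the idea of \cite{S1}.
It is shorter here because the vectors $e_j$ in Theorem \ref{T:rot}
need not be eigenvectors.

\begin{theorem}[{\cite[Theorem 4.6]{S1}}]\label{T:gen}
$\Si(m,A)=S_\xb(m)$ for every generating sequence $\xb$ and every
$m\le\infty$.
\end{theorem}

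\begin{proof}
Let $t\in\La$. On each side of $t$ there is a bounded interval whose
spectral subspace in $H_\crm$ is non-zero, and hence
infinite-dimensional. By (R), the space $H_\crm\cap\DC(Q_A)$ therefore
contains a unit vector of value $t$ orthogonal to any given finite set.
By induction, the extra entries of $\xb$ are the values of an
orthonormal sequence in $H_\crm$. Add the eigenvectors and apply
Theorem \ref{T:rot} to obtain $S_\xb(m)\subseteq\Si(m,A)$.

Conversely, let $(u_i)$ be orthonormal in $\DC(Q_A)$ and let $v_i$ be
the projection of $u_i$ onto $H_\crm$. If $(\varphi_j)$ is an
orthonormal eigenbasis of $H_\crm^\perp$ with eigenvalues $\la_j$, then
$$
Q_A[u_i]\ =\ \sum_j|(u_i,\varphi_j)|^2\la_j+Q_A[v_i]\,,
$$
and the series converges absolutely. In the $i$th row, give $\la_j$ the
weight $|(u_i,\varphi_j)|^2$. If $v_i\ne0$, its spectral measure has no
atoms, so $t_i:=Q_A[v_i]/\|v_i\|^2\in\La$. Choose two extra entries on
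opposite sides of $t_i$ which were not chosen for earlier rows. Divide
the weight $\|v_i\|^2$ between them so that their weighted mean is
$t_i$. The row sums of the resulting matrix are $1$, and its column
sums are at most $1$ by Bessel's inequality. Thus
$(Q_A[u_i])\in S_\xb(m)$.
\end{proof}

\begin{corollary}[{\cite[Corollary 4.7]{S1}}]\label{C:main}
For every $m\le\infty$ the set $\Si(m,A)$ is convex. A vector $\yb$ is an
extreme point of it if and only if $\yb\in\si_\prm(m,A)$ and there are
$\mu^-\le\mu^+$ in $\hat\R$ such that
\begin{enumerate}
\item $\si_\crm(A)\subseteq[\mu^-,\mu^+]$,
$\ \hat\si^+_\ess(A)\subseteq[\mu^-,+\infty]$ and
$\hat\si^-_\ess(A)\subseteq[-\infty,\mu^+]$;
\item $\yb$ has no entries in $(\mu^-,\mu^+)$ and lists every eigenvalue
outside $[\mu^-,\mu^+]$ with its full multiplicity.
\end{enumerate}
\end{corollary}

\begin{proof}
Convexity is immediate from Theorem \ref{T:gen}. It remains to
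translate Theorem \ref{T:ex} for a generating sequence. The extra
entries, if present, contain a falling chain tending to $\inf\La$ and a
rising chain tending to $\sup\La$. So (a), like (1), implies
$\si_\crm(A)\subseteq[\mu^-,\mu^+]$, and we may assume this inclusion.

The spectral subspace of the complement of $[\mu^-,\mu^+]$ is then
spanned by eigenvectors. Hence the points of $\hat\si^+_\ess(A)$ below
$\mu^-$ are exactly the limits of falling chains in $(-\infty,\mu^-)$,
and similarly above $\mu^+$. So (a) is equivalent to (1). All extra
entries lie in $(\mu^-,\mu^+)$, so $\yb\in P_\xb(m)$ together with (b)
is equivalent to $\yb\in\si_\prm(m,A)$ together with (2).
\end{proof}

In particular, suppose that $A$ is bounded below and that
$y_1\le y_2\le\dots$ are its $m$ lowest eigenvalues, none of which
exceeds $\inf\hat\si_\ess(A)$. Then (1) and (2) hold with
$\mu^-=\sup_iy_i$ and $\mu^+=+\infty$. The highest eigenvalues are
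treated in the same way. This proves {\bf(3)}.

\subsection{The closure of the multidimensional numerical range}
Let $R^+_k$ and $R^-_k$ be the supremum and the infimum of the sums of
$k$ entries of $\hat\xb$ with distinct indices. A generating sequence
$\xb$ gives the same numbers, because all entries in which the two
families differ lie between $\liminf\xb$ and $\limsup\xb$. Define
$Q(m,A)$ as the set of $\yb\in\R^m$ such that
\begin{equation}\label{maj}
R^-_{|F|}\ \le\ \sum_{i\in F}y_i\ \le\ R^+_{|F|}
\end{equation}
for all finite non-empty sets of indices $F$. This set is convex, is
closed under element-wise limits and contains $\si(m,A)$.

\begin{lemma}\label{L:Q}
$Q(m,A)=S_{\hat\xb}(m)$ for all $m\le\infty$. For $m<\infty$ this set
equals $\ch\si(m,A)$.
\end{lemma}

\begin{proof}
Let $\yb=\wb\hat\xb\in S_{\hat\xb}(m)$. Apply Theorem \ref{T:mean} to the
countably many non-zero columns of $\wb$, with $\Gb_1$ the set of rows.
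It shows that $\yb$ is the mean of a random element of $\si(m,A)$. Hence
\eqref{maj} holds.

Now let $\yb\in Q(m,A)$ with $m<\infty$. We use Rado's separation
argument \cite{Ra}. The values of $\hat\xb$ form a closed set even after
finitely many entries are deleted, so each $R^\pm_k$ is either infinite
or attained. Therefore \eqref{maj} remains true when $\hat\xb$ is
replaced by a suitable finite subfamily $\zb$ with at least $m$ entries.
Given $\mathbf c\in\R^m$, order the coordinates so that
$c_1\ge\dots\ge c_r>0\ge c_{r+1}\ge\dots\ge c_m$. Let
$\mathbf p\in P_\zb(m)$ list the $r$ largest and the $m-r$ smallest
entries of $\zb$ in non-increasing order. Then
$$
\langle\mathbf p-\yb,\mathbf c\rangle\ =\ \int_0^\infty
\Big(\sum_{c_i>t}(p_i-y_i)+\sum_{c_i<-t}(y_i-p_i)\Big)\,dt\ \ge\ 0\,.
$$
So $\yb$ cannot be strictly separated from the finite set $P_\zb(m)$,
and $\yb\in\ch\si(m,A)\subseteq S_{\hat\xb}(m)$. The case $m=\infty$ now
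follows from Corollary \ref{C:sections}.
\end{proof}

The lemma shows that $Q(m,A)$ is the projection of $Q(\infty,A)$ onto
the first $m$ coordinates, which is how it is defined in \cite{S1}.

\begin{corollary}[{\cite[Corollary 4.11]{S1}}]\label{C:exQ}
A vector $\yb$ is an extreme point of $Q(m,A)$ if and only if
$\yb\in\si(m,A)$ and condition {\rm(2)} of Corollary \ref{C:main} holds
for some interval $[\mu^-,\mu^+]\supseteq\hat\si_\ess(A)$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{T:ex} to $\hat\xb$. The limits of its chains are
exactly the points of $\hat\si_\ess(A)$, and each finite one is the
limit of a constant chain. So (a) means that
$\hat\si_\ess(A)\subseteq[\mu^-,\mu^+]$, and then (b) coincides with (2).
\end{proof}

\begin{theorem}[{\cite[(4.2)]{S1}}]\label{T:cl}
Let $X$ be a normal linear space of sequences containing $l^1$ and
$Q(\infty,A)$. Equip it with any topology between that of element-wise
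convergence and the Mackey topology; for $m<\infty$ use the Euclidean
topology of $\R^m$. Then $Q(m,A)$ is both the closure and the
sequential closure of each of the sets $\Si(m,A)$ and $\ch\si(m,A)$.
\end{theorem}

\begin{proof}
The set $Q(m,A)$ is closed. It contains both sets, by Lemma \ref{L:Q}
and Theorem \ref{T:gen} applied to a generating subfamily of $\hat\xb$.
It remains to approximate a given $\yb\in Q(m,A)$.

Let $C$ be the convex hull of those $\zb\in\si(m,A)$ which have only
finitely many entries outside $\si_\ess(A)$. For every $\zb\in C$ and
$\ve>0$ there is $\tilde\zb\in\Si(m,A)$ such that
\begin{equation}\label{approx}
|\tilde z_i-z_i|\ \le\ 2^{-i}\ve\qquad\text{for all }i\,.
\end{equation}
Since $\Si(m,A)$ is convex, it is enough to check this for the vectors
generating $C$. First choose orthonormal eigenvectors for the finitely
many entries outside $\si_\ess(A)$. Then choose the other vectors one at
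a time, each orthogonal to those already chosen, in the
infinite-dimensional spectral subspaces of the intervals
$(z_i-2^{-i}\ve,z_i+2^{-i}\ve)$.

If $m<\infty$, then $C=\ch\si(m,A)=Q(m,A)$ and we are done. Let
$m=\infty$.

If $A$ is unbounded, every sequence is dominated in modulus by an
element of $\si(\infty,A)$, so $X=\R^\infty$. By Lemma \ref{L:dom},
element-wise convergent sequences then converge in the Mackey topology.
So it suffices to approximate $(y_1,\ldots,y_n)$ to within $1/n$, and to
extend the result to an element of $\Si(\infty,A)$ or
$\ch\si(\infty,A)$.

If $A$ is bounded, fix $\la\in\si_\ess(A)$. By Lemma \ref{L:Q}, the
sequence $\zb^n:=(y_1,\ldots,y_n,\la,\la,\ldots)$ belongs to $C$. Choose
$\tilde\zb^n\in\Si(\infty,A)$ as in \eqref{approx} with $\ve=1/n$. Both
$\zb^n-\yb$ and $\tilde\zb^n-\yb$ tend to zero element-wise and are
dominated by $(|y_i-\la|+2^{-i})$. This sequence lies in $X$, since
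$(\la,\la,\ldots)\in Q(\infty,A)$. Lemma \ref{L:dom} completes the proof.
\end{proof}

\begin{remark}
For $A\ne0$, the perfect space $X_A$ used in \cite{S1} is $\R^\infty$,
$l^\infty$, a Marcinkiewicz space or $l^1$, and it contains
$Q(\infty,A)$. So Theorem \ref{T:cl} applies with $X=X_A$. For $A=0$ all
the sets in question equal $\{0\}$. Thus Theorem \ref{T:cl} gives
{\bf(5)} and, together with Corollary \ref{C:exQ}, also {\bf(4)}.
\end{remark}

\end{document}
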